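\documentclass[preprint,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\I}{\mathbb{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{Fisher-Rao volumes of separable and bound entangled multimode Gaussian states in noncommutative phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Information geometry; Gaussian entanglement; Noncommutative space; Separability probability; Bound entanglement}

\begin{abstract}
In this paper, we determine how a noncommutative (NC) deformation of phase space changes the relative Fisher-Rao volume of separable Gaussian states. Nandi and Patra estimated it numerically for a two-parameter family, with the positive partial transpose (PPT) test standing in for separability. We keep their metric and regularization, but admit all covariance matrices, any number of modes and the exact separability condition. The separable fraction obeys an explicit product law, with exact asymptotics for weak and for strong regularization. In the latter limit, the share of separable states among PPT states tends to a number that is independent of the deformation. We evaluate it for $2+N$ modes and find $23/30+8\pi^2/715$ for $2+2$ modes. For $k+k$ modes it is exponentially small in $k^2$. We also prove that the volume of NC-induced entangled states initially grows linearly with the deformation, whereas the total entangled fraction need not be monotonic.
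\end{abstract}

\maketitle

\section{Introduction}
Attempts to reconcile gravitation with quantum mechanics often lead to coordinates that do not commute \cite{dfr,sw}. Such a deformation changes the uncertainty principle, and with it the boundary between classical and quantum correlations. Bastos \emph{et al.} showed that a Gaussian distribution which is separable in ordinary phase space can be entangled in noncommutative (NC) phase space \cite{bastos,bernardini}. It is then natural to ask how many states are affected.

The volume of the separable states was first studied for finite-dimensional systems \cite{zhsl}. Exact fractions are now known for two rebits and for two qubits \cite{lovas,huong}, where the positive partial transpose (PPT) test decides separability. In large dimensions almost all PPT states are entangled \cite{aubrun}. Much less is known for mixed Gaussian states. Link and Strunz constructed their Hilbert-Schmidt measure \cite{link}. Felice, Minh and Mancini introduced a regularized Fisher-Rao volume and evaluated it for two modes in standard form \cite{felice}. Sohr \emph{et al.} obtained two-mode entangled fractions, analytically at fixed purities and numerically at fixed energy \cite{sohr}. For more modes, separable and PPT fractions were sampled numerically in a different ensemble \cite{lns}. The obstacle is that PPT implies separability when one party holds a single mode \cite{simon,ww}, while PPT entangled, or bound entangled, states exist from $2+2$ modes onwards \cite{ww}.

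The work closest to ours is that of Nandi and Patra \cite{np}, who carried the volume of \cite{felice} over to NC-space. They considered a two-parameter family of $2+2$ mode states, all separable in commutative space, and identified separability with PPT. Their numerical integration indicates that the entangled volume, and its ratio to the separable volume, increase with the NC parameters. A later study \cite{patra} compares Fisher-Rao curvature with entanglement for two-mode thermal states, but does not address volumes.

In the present paper, we treat the problem analytically on the full manifold of covariance matrices, which has dimension $36$ for $2+2$ modes. We prove the growth of induced entanglement for small deformations and any number of modes (Theorem~\ref{onset}). Our main result is a product law for the separable fraction (Theorem~\ref{product}). Its constant for strong regularization is completely explicit whenever one party has at most two modes (Theorem~\ref{share}). To our knowledge, no exact volume fraction of bound entangled Gaussian states was previously available, even in commutative space.

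The paper proceeds in four steps. We first fix the setting and study induced entanglement. We then derive the product law. Next we count the separable states among the PPT states. Finally, we specialize to the eight-dimensional phase space of \cite{np} and draw our conclusions.

\section{Onset of entanglement induced by noncommutative parameters}
Let Alice (A) and Bob (B) hold $n_A$ and $n_B$ modes, with $n=n_A+n_B$ and $\hbar=1$. Their coordinates obey $[\hat z_j,\hat z_l]=i\Omega_{jl}$, where
\begin{equation}\label{Omega}
\Omega=\Omega^A\oplus\Omega^B,\qquad
\Omega^K=\begin{pmatrix}\Theta^K&\I\\-\I&\mathrm{H}^K\end{pmatrix},\qquad K=A,B.
\end{equation}
The real antisymmetric matrices $\Theta^K$ and $\mathrm H^K$ contain the position and momentum NC parameters, and $\Omega$ is nonsingular. We write $J$ for the undeformed matrix.

There is a Darboux matrix $S=S^A\oplus S^B$ with $\Omega=SJS^T$. Since it acts locally, the usual criteria carry over to NC-space \cite{bastos}. A real symmetric matrix $\Sigma$ is the covariance matrix of a Gaussian state if and only if it satisfies the Robertson-Schr\"odinger uncertainty principle (RSUP)
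\begin{equation}\label{rsup}
\Sigma+\tfrac i2\Omega\ge0.
\end{equation}
The state is PPT if, in addition, $\Sigma+\frac i2(\Omega^A\oplus-\Omega^B)\ge0$. By the theorem of Werner and Wolf \cite{ww}, it is separable if and only if there are real symmetric $\gamma_A,\gamma_B$ with
\begin{equation}\label{sep}
\Sigma\ge\gamma_A\oplus\gamma_B,\qquad \gamma_K+\tfrac i2\Omega^K\ge0.
\end{equation}
We label these three sets q, ppt and sep. The label b denotes the PPT states that are not separable.

We use all $m=n(2n+1)$ entries of $\Sigma$ as parameters. The Fisher-Rao metric $\frac12\Tr[(\Sigma^{-1}d\Sigma)^2]$ has volume element $(\det\Sigma)^{-n-1/2}d\Sigma$, which is invariant under congruence and inversion. Overall factors that depend only on $n$ are omitted from it. Following \cite{felice,np}, we assign to a set $\X$ the volume and the fraction
\begin{equation}\label{volume}
\V_\X=\int_\X\frac{\Upsilon(\Sigma)\,d\Sigma}{(\det\Sigma)^{n+1/2}},\qquad
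R_\X=\frac{\V_\X}{\V_{\rm q}},
\end{equation}
with the regularizing function
\begin{equation}
\Upsilon(\Sigma)=e^{-\frac1\kappa\Tr\adj\Sigma}\log[1+(\det\Sigma)^m],\qquad\kappa>0.
\end{equation}
In \cite{felice,np} this function is described as symplectically invariant. It is invariant under orthogonal transformations but not under squeezing; for one mode, $\Tr\adj\Sigma=\Tr\Sigma$. This is why $R_\X$ depends on the spectrum of $\Omega$.

To isolate induced entanglement, as in \cite{np}, let us start from the states that are separable in commutative space. Put $\Omega_t=J+tE$, where $E\neq0$ is a fixed deformation of the type \eqref{Omega}. Among these states, let $\V_{\rm ind}(t)$ be the volume of those that are physical and entangled for $\Omega_t$. Let $\V_{\rm rem}(t)$ be the volume of those that remain separable.

\begin{theorem}[Linear onset]\label{onset}
For all $n_A,n_B,\kappa$ and $E\ne0$, there are $\chi,t_0>0$ such that $\V_{\rm ind}(t)=\chi t+o(t)$ as $t\downarrow0$, and both $\V_{\rm ind}$ and $\V_{\rm ind}/\V_{\rm rem}$ are strictly increasing on $[0,t_0]$.
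\end{theorem}

For the proof, write $\Sigma=Y+r\I$ with $Y$ traceless, and let $\varrho_Y(r)$ be the density in \eqref{volume}. The commutative RSUP gives $\Sigma\ge\frac14J\Sigma^{-1}J^T$. The ordered eigenvalues of $\Sigma$ therefore satisfy $\lambda_j\lambda_{2n+1-j}\ge\frac14$, so that $\Tr\adj\Sigma\ge4^{1-n}\|\Sigma\|$. Thus $\varrho_Y(r)\le Ce^{-c\|Y\|}$ on the states under consideration.

Let $a_Y(t)$ and $b_Y(t)$ be the least $r$ for which \eqref{rsup} and \eqref{sep}, respectively, hold with $\Omega_t$. They are defined for all real $t$, and $a_Y\le b_Y$. Both conditions are jointly convex in $(\Sigma,t)$, so both functions are convex and continuous in $(Y,t)$. They are Lipschitz in $t$ with constant $\|E\|/2$. With $\hat a=\max\{a_Y(t),b_Y(0)\}$ and $\hat b=\max\{b_Y(t),b_Y(0)\}$, we have
\begin{equation}
\V_{\rm ind}(t)=\int dY\int_{\hat a}^{\hat b}\varrho_Y(r)\,dr,\qquad
\V_{\rm ind}'(t)=\int dY\,\bigl[\varrho_Y(\hat b)\hat b'-\varrho_Y(\hat a)\hat a'\bigr],
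\end{equation}
where primes are right derivatives. Right derivatives of convex functions are right continuous. By dominated convergence, $\V'_{\rm ind}(t)\to\chi:=\V'_{\rm ind}(0)$. Moreover, $\hat b$ is nondecreasing for $t\ge0$, so $\V_{\rm rem}$ is nonincreasing. It remains to show that $\chi>0$.

Since $\hat a\le\hat b$ with equality at $t=0$, the integrand of $\chi$ is nonnegative. By convexity, it is positive on the open set where $a_Y(0)<b_Y(0)$ and $b_Y(-1)<b_Y(0)$. Hence we only need one state that is entangled for $J$ and satisfies \eqref{sep} for $\Omega_{-1}$.

Suppose that Alice's block of $E$ is nonzero. She then has two quadratures with commutator $i(1+t)$. For instance, if $[\hat x_1,\hat x_2]=it\vartheta$ with $\vartheta\neq0$, take $\hat x_1$ and $\hat p_1+\hat x_2/\vartheta$; the momentum case is analogous. Complete them to a local $J$-symplectic basis. Give this pair and Bob's first mode the covariance matrix
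\begin{equation}
\Sigma_1=\frac12\begin{pmatrix}3\I_2&\sqrt5\,\sigma_z\\ \sqrt5\,\sigma_z&3\I_2\end{pmatrix}\ \ge\ \frac16\I_2\oplus\frac9{16}\I_2 .
\end{equation}
For $J$ it is physical, and it is entangled because $3-\sqrt5<1$. At $t=-1$, both blocks on the right satisfy their RSUP strictly. So $\Sigma_1\oplus\lambda\I$ satisfies \eqref{sep} for $\Omega_{-1}$ when $\lambda$ is large. This proves Theorem~\ref{onset}.

\section{Fisher-Rao volumes of Gaussian states in NC-space}
We now turn to all states and to deformations of arbitrary size. Let $\pm i\omega_j$, with $\omega_j>0$, be the eigenvalues of $\Omega^A$ for $j\in A$ and of $\Omega^B$ for $j\in B$. Define
\begin{equation}\label{beta}
\beta_j=\frac{\det\Omega}{4^{n-1}\kappa\,\omega_j},\qquad|\beta|=\sum_{j=1}^n\beta_j,\qquad \mathsf G(k)=\prod_{j=0}^{k-1}j!\,.
\end{equation}
Let $\mathbb B$ be the set of complex $n_A\times n_B$ matrices of operator norm at most one, and put
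\begin{equation}\label{K}
\mathcal K=\{(FG^\dagger,FG^T):FF^\dagger=\I_{n_A},\ GG^\dagger=\I_{n_B}\},\qquad
p(n_A,n_B)=\frac{\vol\mathcal K}{(\vol\mathbb B)^2}.
\end{equation}
Here $F$ and $G$ are complex matrices with any common number of columns. The next section shows that $p>0$, and that $p<1$ exactly when $n_A,n_B\ge2$. We write $\sim$ when a ratio tends to one, and $\asymp$ when it lies between positive constants.

\begin{theorem}[Product law]\label{product}
Let $\X$ be {\rm sep} or {\rm ppt}, or {\rm b} if $n_A,n_B\ge2$.
\begin{itemize}
\item[(a)] Fix $\delta_0>0$. For all $\kappa>0$ and all $\Omega$ with $\det\Omega\ge\delta_0$,
\begin{equation}
R_\X\asymp\prod_{i\in A,\,j\in B}\frac{\beta_i+\beta_j}{(1+|\beta|)^2},
\end{equation}
with constants that depend only on $n_A,n_B,\delta_0$.
\item[(b)] As $|\beta|\to0$ at fixed $\det\Omega$, we have $R_\X\sim L_\X\prod_{i\in A,j\in B}(\beta_i+\beta_j)$, where $L_\X>0$ depends only on $n_A,n_B,\det\Omega$.
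\item[(c)] As $|\beta|\to\infty$, uniformly in $\Omega$ and $\kappa$, we have $R_{\rm sep}/R_{\rm ppt}\to p(n_A,n_B)$ and
\begin{gather}
R_{\rm ppt}\sim\Lambda\prod_{i\in A,\,j\in B}\frac{\beta_i+\beta_j}{(2|\beta|-\beta_i)(2|\beta|-\beta_j)},\\
\Lambda=\frac{\mathsf G(n_A)^2\,\mathsf G(n_B)^2\,\mathsf G(n+n_A)\,\mathsf G(n+n_B)}{2^{n_An_B}\,\mathsf G(n)^3\,\mathsf G(2n_A)\,\mathsf G(2n_B)}.
\end{gather}
\end{itemize}
\end{theorem}

The idea is to integrate out all squeezing for the physical states, but only local squeezing for the separable ones. The product is the quotient of the two resulting factors.

In the complex coordinates $(q_j\pm ip_j)/\sqrt2$, a real symmetric $2k\times2k$ matrix reads
\begin{equation}
W=\begin{pmatrix}h&s\\ \bar s&\bar h\end{pmatrix},\qquad h=h^\dagger,\quad s=s^T,
\end{equation}
and $iJ$ becomes $\Diag(\I,-\I)$. Let $dh\,ds$ be Lebesgue measure on the independent real and imaginary parts. In terms of the real entries, $\prod_{i\le j}dW_{ij}=2^{k^2}dh\,ds$. If $s=0$, the symplectic eigenvalues $w_j$ of $W$ are the eigenvalues of $h$. We put $\Pi(h)=\prod_{i\le j}(w_i+w_j)$ and $d_k=k(k+1)/2$.

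\begin{theorem}[Integration over squeezing]\label{squeeze}
Let $f\ge0$ be a measurable function of the symplectic spectrum, and let $\beta$ be a positive diagonal $k\times k$ matrix. Then
\begin{equation}\label{sq}
\int_{W>0}f(W)e^{-\Tr\beta h}\,dh\,ds=\frac{2^k\pi^{d_k}}{\Pi(\beta)}\int_{h>0}f(h\oplus\bar h)\,\Pi(h)\,e^{-\Tr\beta h}\,dh .
\end{equation}
\end{theorem}

This auxiliary identity is a reformulation of known spectral densities for antisymmetric matrix products \cite{defosseux,filz}. We derive it to fix the constant. By monotone convergence, we may take the $\beta_j$ distinct.

The weight on the left is proportional to the Wishart law of $W=TT^T$. Here $T$ is a real $2k\times(2k+1)$ matrix of independent centered Gaussians, with variance $1/\beta_i$ in the two rows of mode $i$. The antisymmetric matrix $T^TJT$ is $O(2k+1)$ invariant in law and has spectrum $\{0,\pm iw_j\}$. Its characteristic function, at an antisymmetric matrix with spectrum $\{0,\pm ix_j\}$, is the Gaussian integral $\prod_{i,j}(1+x_j^2/\beta_i^2)^{-1}$.

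Put $\varpi(w)=\det[w_i^{2j-1}]$. By Harish-Chandra's formula \cite{hc,filz}, the uniform law on one orbit has characteristic function ${\rm const}\cdot\det[\sin x_iw_j]/(\varpi(x)\varpi(w))$. Integrate this against $\varpi(w)\det[e^{-\beta_iw_j}]$ over $0<w_1<\dots<w_k$. The Andr\'eief and Cauchy identities give a multiple of
\begin{equation}
\frac1{\varpi(x)}\det\Bigl[\frac{x_j}{\beta_i^2+x_j^2}\Bigr]\ \propto\ \prod_{i,j}\frac1{\beta_i^2+x_j^2}.
\end{equation}
So the left side of \eqref{sq} integrates $f$ against a multiple of $\varpi(w)\det[e^{-\beta_iw_j}]$. On the right, the unitary formula \cite{hc,iz} turns $e^{-\Tr\beta h}dh$ into
\begin{equation}
\pi^{k(k-1)/2}\,\frac{\Delta(w)}{\Delta(-\beta)}\det[e^{-\beta_iw_j}]\,dw,\qquad\Delta(w)=\prod_{i<j}(w_j-w_i).
\end{equation}
Since $\Pi\Delta=2^k\varpi$, the two measures are proportional. For $f=1$, the Wishart normalization on the left and Andr\'eief's identity on the right both give $2^k\pi^{k^2}\prod_{j=1}^k(2j-1)!\,\beta_j^{-2k-1}$. This proves \eqref{sq}.

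Let us now prove Theorem~\ref{product}. By the orthogonal normal form of $\Omega^K$, we can choose the Darboux matrix so that $S^TS$ is diagonal, with the entry $\omega_j$ on both coordinates of mode $j$. Substitute $\Sigma=\frac12SW^{-1}S^T$, and put $D=\det W$ and $\beta=\Diag(\beta_j)$. The RSUP becomes $W^{-1}+iJ\ge0$, that is, $w_j\le1$. None of the four sets now depends on $\Omega$, and
\begin{equation}
\Upsilon=\ell(D)\,e^{-\Tr(\beta h)/D},\qquad \ell(D)=\log\bigl[1+(4^{-n}\det\Omega/D)^m\bigr].
\end{equation}
For $0<D\le1$, elementary properties of the logarithm give
\begin{equation}\label{ell}
1\le\frac{\ell(D)}{\ell(1)}\le\min\Bigl\{D^{-m},\ 1+\frac{m\log(1/D)}{\ell(1)}\Bigr\}.
\end{equation}

For the set q we apply Theorem~\ref{squeeze} with $k=n$. The other sets are invariant under local symplectic maps, which act on the block $W_{AB}$ with unit Jacobian. For them we integrate over $W_{AB}$ and apply Theorem~\ref{squeeze} to $W_A$ and $W_B$ in turn. To handle the factor $1/D$ in the exponent, we replace it by step functions of $D$ that decrease to $1/D$, apply \eqref{sq} on each step, and use monotone convergence. We obtain $\V_{\rm q}=2^n\pi^{d_n}I_{\rm q}/\Pi(\beta)$ and the exact identity
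\begin{equation}\label{exact}
R_\X=\pi^{-n_An_B}\,\frac{I_\X}{I_{\rm q}}\prod_{i\in A,\,j\in B}(\beta_i+\beta_j),
\end{equation}
where, with $d=d_{n_A}+d_{n_B}=d_n-n_An_B$,
\begin{align}
I_{\rm q}&=\int_{0<h\le\I,\ s=0}\ell(D)\,D^{d_n-n-1/2}\,\Pi(h)\,e^{-\Tr(\beta h)/D}\,dh,\\
I_\X&=\int_{\X,\ s_A=s_B=0}\ell(D)\,D^{d-n-1/2}\,\Pi(h_A)\Pi(h_B)\,e^{-\Tr(\beta h)/D}\,dh\,ds_{AB}.
\end{align}

We call these domains the slices. They are bounded. Indeed, averaging the two PPT inequalities gives $W^{-1}+i(J^A\oplus0)\ge0$. A Schur complement yields $W_A^{-1}+iJ^A\ge0$, so $h_A\le\I$, and likewise $h_B\le\I$. Positivity of $W$ then bounds $W_{AB}$.

We begin with (c). Fischer's inequality gives $D\le(\det h_A\det h_B)^2$. Each diagonal entry of $h$ is at least $\det h_A\det h_B$. Hence, on every slice,
\begin{equation}\label{dom}
\Tr(\beta h)/D\ge|\beta|D^{-1/2}.
\end{equation}
For large $|\beta|$ the integrals thus concentrate near $D=1$. By the equality case of Fischer's inequality, $D\to1$ forces $W\to\I$. We therefore need the tangent cones at $\I$ of the convex sets of matrices $W^{-1}$.

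Let $X$ be a tangent vector with blocks $(x,s)$. A Schur complement shows that $\I+\varepsilon X+iJ\ge0$ requires $x\ge0$, and holds for small $\varepsilon$ if $x>0$. Write $\alpha_A,\alpha_B$ for the diagonal blocks of $x$, and put $C_1=x_{AB}$, $C_2=s_{AB}$. Partial transposition exchanges $C_1$ with $C_2$ and conjugates $\alpha_B$. The PPT cone is therefore
\begin{equation}\label{cone}
\begin{pmatrix}\alpha_A&C_1\\C_1^\dagger&\alpha_B\end{pmatrix}\ge0,\qquad
\begin{pmatrix}\alpha_A&C_2\\C_2^\dagger&\bar\alpha_B\end{pmatrix}\ge0 .
\end{equation}
By \eqref{sep}, the separable cone is the sum of the positive semidefinite cone and the subspace spanned by the blocks $s_A,s_B$. This sum is closed, because the subspace consists of traceless matrices. Real positive semidefinite matrices are those with $(x,s)=(QQ^\dagger,QQ^T)$ for a complex $Q$. Splitting $Q$ into Alice's rows $F$ and Bob's rows $G$, the separable cone is
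\begin{equation}
(\alpha_A,\alpha_B,C_1,C_2)=(FF^\dagger,GG^\dagger,FG^\dagger,FG^T).
\end{equation}
In both cones $s_A,s_B$ are free, and we set them to zero. The fibres over $\alpha_A=\I$, $\alpha_B=\I$ are $\mathbb B^2$ and $\mathcal K$. In particular, $\mathcal K$ is compact and convex. The general fibre follows from $C_1\mapsto\alpha_A^{1/2}C_1\alpha_B^{1/2}$ and $C_2\mapsto\alpha_A^{1/2}C_2\bar\alpha_B^{1/2}$, with Jacobian $(\det\alpha_A)^{2n_B}(\det\alpha_B)^{2n_A}$.

We also have $\|W-\I\|\le C(1-D)$ on the slices. For q this is immediate. If it failed for ppt, a sequence $W\to\I$ would produce a nonzero traceless $X$ in \eqref{cone} with $s_A=s_B=0$, and no such $X$ exists.

Now put $W=\I-X/|\beta|$, and pass to a subsequence along which $\beta/|\beta|$ converges. With $y=2|\beta|\I-\beta$,
\begin{equation}
\Tr(\beta h)/D=|\beta|+\Tr(yx)/|\beta|+o(1).
\end{equation}
By convexity, the indicator of each rescaled set converges almost everywhere to that of its cone. By \eqref{ell}, \eqref{dom} and the last paragraph, the integrands divided by $\ell(1)e^{-|\beta|}$ are at most $Ce^{-c\|X\|}$ for $|\beta|\ge2$. Here half of the exponent absorbs the negative powers of $D$, and the constants do not depend on $\Omega$ or $\kappa$. We may thus use dominated convergence, together with the classical formulas \cite{hua}
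\begin{gather}
\int_{\alpha>0}(\det\alpha)^{a-k}e^{-\Tr y\alpha}d\alpha=\frac{\tilde\Gamma_k(a)}{(\det y)^{a}},\qquad
\tilde\Gamma_k(a)=\pi^{k(k-1)/2}\frac{\mathsf G(a)}{\mathsf G(a-k)},\label{gam}\\
\vol\mathbb B=\pi^{n_An_B}\,\mathsf G(n_A)\mathsf G(n_B)/\mathsf G(n),\label{ball}
\end{gather}
where $\alpha$ is a Hermitian $k\times k$ matrix. The result is
\begin{align}
I_{\rm q}&\sim\ell(1)e^{-|\beta|}\,2^{d_n}\,\tilde\Gamma_n(n)(\det y)^{-n},\label{Iq}\\
I_{\rm ppt}&\sim\ell(1)e^{-|\beta|}\,2^{d}\,(\vol\mathbb B)^2\,\frac{\tilde\Gamma_{n_A}(n+n_B)\,\tilde\Gamma_{n_B}(n+n_A)}{(\det y_A)^{n+n_B}(\det y_B)^{n+n_A}}.
\end{align}
For $I_{\rm sep}$, the factor $(\vol\mathbb B)^2$ is replaced by $\vol\mathcal K$. Every sequence with $|\beta|\to\infty$ has a subsequence as above, so \eqref{exact} gives (c).

It remains to consider bounded $|\beta|$. The slices have positive measure by (c). The powers of $D$ in $I_{\rm q}$ and $I_\X$ are positive, except for the power $D^{-1/2}$ in $I_\X$ when $n_A=n_B=1$. In that case the substitution $W_{AB}=\sqrt{h_Ah_B}\,T$ and the singular value decomposition of $T$ show that $D^{-3/4}$ is integrable. By the logarithmic bound in \eqref{ell}, both $I_{\rm q}/\ell(1)$ and $I_\X/\ell(1)$ lie between positive constants when $|\beta|$ is bounded and $\det\Omega\ge\delta_0$. Together with \eqref{exact} and (c), this proves (a). Dominated convergence as $\beta\to0$ proves (b), with $L_\X=\pi^{-n_An_B}I_\X/I_{\rm q}$ evaluated at $\beta=0$.

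We note that the proof of (c) is unaffected by an extra power of $D$. The Hilbert-Schmidt measure differs from the Fisher-Rao measure by such a power \cite{sohr}. Hence (c) holds for it too, with the same constants.

\section{Separable states among PPT states}
By Theorem~\ref{product}(c), $1-p$ is the limiting share of bound entangled states among PPT states. It is the same for every deformation, including none.

\begin{theorem}[Share of separable states]\label{share}
\leavevmode
\begin{itemize}
\item[(a)] $p(1,N)=1$, and $0<p(n_A,n_B)<1$ for $n_A,n_B\ge2$.
\item[(b)] There is $c>0$ with $16^{-k^2}\le p(k,k)\le e^{-ck^2}$ for all $k\ge2$.
\item[(c)] For $N\ge2$,
\begin{equation}\label{p2N}
p(2,N)=1-\frac{N(2N+3)\,(4N-4-B_{2N-2})}{4(N+2)(N+3)(2N-1)},
\end{equation}
where
\begin{equation}\label{rec}
B_2=\frac{192\pi^2}{1001},\qquad B_{j+1}=\frac{(2j+1)(j+5)}{j(2j+11)}B_j+\frac{16}{(j+3)(2j+11)}.
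\end{equation}
In particular,
\begin{equation}
p(2,2)=\frac{23}{30}+\frac{8\pi^2}{715}\approx0.877,\qquad p(2,3)=\frac{411}{625}+\frac{672\pi^2}{60775}\approx0.767.
\end{equation}
\end{itemize}
\end{theorem}

We first claim that $(C_1,C_2)\in\mathcal K$ if and only if
\begin{equation}\label{crit}
\begin{pmatrix}\I&s\\ \bar s&\I\end{pmatrix}\ge\begin{pmatrix}C_1\\ \bar C_2\end{pmatrix}\begin{pmatrix}C_1\\ \bar C_2\end{pmatrix}^\dagger\quad\mbox{for some }s=s^T.
\end{equation}
The relations in \eqref{K} read $\binom{C_1}{\bar C_2}=\binom{F}{\bar F}G^\dagger$, which gives \eqref{crit} with $s=FF^T$. Conversely, the left side of \eqref{crit} can be written as $\binom F{\bar F}\binom F{\bar F}^\dagger$. The inequality then gives the same relation with a contraction $G$. We append the columns $(\I-GG^\dagger)^{1/2}$ to $G$ and zero columns to $F$, and the claim follows.

Put $P_i=\I-C_iC_i^\dagger$. On $\mathbb B^2$, condition \eqref{crit} says that
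\begin{equation}\label{crit2}
C_1C_2^T-P_1^{1/2}Q\bar P_2^{1/2}\ \mbox{ is symmetric for some }Q\mbox{ with }\|Q\|\le1.
\end{equation}
For $n_A=1$ this is no restriction, in agreement with \cite{ww}. In general it holds when $C_1=0$ or $C_2=0$. By convexity, $\mathcal K\supset\frac12\mathbb B^2$, so $p\ge16^{-n_An_B}$.

On the other hand, every point of $\mathcal K$ satisfies
\begin{equation}\label{M}
M:=\begin{pmatrix}C_1&C_2\\-\bar C_2&\bar C_1\end{pmatrix}=(F\oplus\bar F)\begin{pmatrix}\I&\I\\-\I&\I\end{pmatrix}(G^\dagger\oplus G^T),\qquad\|M\|\le\sqrt2.
\end{equation}
Let $\epsilon=i\sigma_y$. The point $(C_1,C_2)=(\I_2,\epsilon)$, padded with zeros, lies in $\mathbb B^2$ and has $\|M\|=2$. Since $\mathcal K$ is closed, (a) follows.

For the upper bound in (b), let $C_1,C_2$ be independent and uniform in $\mathbb B$. They are distributed as $k\times k$ corners of Haar unitaries of size $2k$. The spectral distribution of $H_i=C_iC_i^\dagger$ tends to the arcsine law on $[0,1]$, whose first moments are $\frac12,\frac38,\frac5{16}$ \cite{collins}. Put $H=H_1+H_2$, $Z=C_1C_2^T-C_2C_1^T$ and $\tau=\frac1k\Tr$. By \eqref{M}, the function
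\begin{equation}
\Phi=\frac1{2k}\Tr\bigl[(MM^\dagger)^3-2(MM^\dagger)^2\bigr]=\tau\bigl(H^3+3HZZ^\dagger-2H^2-2ZZ^\dagger\bigr)
\end{equation}
is nonpositive on $\mathcal K$. Averaging over the polar factors of the $C_i$ gives
\begin{equation}
\mathbb E[ZZ^\dagger|H_1,H_2]=\tau(H_2)H_1+\tau(H_1)H_2-\tfrac1k(H_1H_2+H_2H_1).
\end{equation}
Since the $H_i$ are independent with mean $\I/2$, we get $\mathbb E\Phi\to\frac74+\frac{15}8-\frac52-1=\frac18$. An $L$-Lipschitz function on $U(2k)^2$, in the Hilbert-Schmidt metric, falls $t$ below its mean with probability at most $e^{-kt^2/6L^2}$ \cite{meckes}. As $\|M\|\le2$, the function $\Phi$ has $L=O(k^{-1/2})$. This proves (b) for large $k$. Part (a) covers the remaining $k$ after decreasing $c$.

We now prove (c). A $2\times2$ matrix is symmetric exactly when its trace against $\epsilon$ vanishes. Hence \eqref{crit2} says that $|\zeta|$, with $\zeta=\Tr(\epsilon C_1C_2^T)$, is at most the trace norm of $\bar P_2^{1/2}\epsilon P_1^{1/2}$. It fails precisely on the set
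\begin{equation}\label{E}
\mathcal E:\quad|\zeta|^2>\Tr(P_1\adj P_2)+2\sqrt{\det P_1\det P_2}.
\end{equation}
This inequality is invariant under $C_i\mapsto gC_i$, $P_i\mapsto gP_ig^\dagger$. Much as for qubits \cite{lovas}, we may therefore let the marginal vary, and put $P_i=\alpha-C_iC_i^\dagger$. Rescaling $C_i$ by $\alpha^{1/2}$ and using \eqref{gam} and \eqref{ball}, we find
\begin{equation}\label{J1}
\mathcal J:=\pi^{-4N}\int_{\mathcal E,\ P_i>0}e^{-2\Tr\alpha}\,d\alpha\,dC_1dC_2=(1-p)\frac{\Gamma(N+\frac12)\Gamma(N+\frac32)}{8\,\Gamma(N+2)^2}.
\end{equation}

Let us evaluate $\mathcal J$ in a second way. We have $2\Tr\alpha=\Tr(P_1+P_2+C_1C_1^\dagger+C_2C_2^\dagger)$. So we may treat $C_1,C_2$ as standard complex Gaussian matrices and integrate $e^{-\Tr(P_1+P_2)}$ over $P_1$. With the $4\times N$ Gaussian matrix $\Xi=\binom{C_1}{\epsilon\bar C_2}$, define $\mathbf u,\mathbf v\in\mathbb R^3$ by
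\begin{equation}
u_a=\Tr\Xi^\dagger(\sigma_a\otimes\I_2)\Xi,\qquad v_a=\Tr\Xi^\dagger(\I_2\otimes\sigma_a)\Xi .
\end{equation}
Then $P_2-P_1=\frac12(u_3+\mathbf v\cdot\boldsymbol\sigma)$ and $4|\zeta|^2=u_1^2+u_2^2$. Write $P_i=\frac12(E_i+\mathbf k_i\cdot\boldsymbol\sigma)$ and $\mu_i=2\sqrt{\det P_i}$, so that $E_i^2=k_i^2+\mu_i^2$ and $dP_1=\frac18dE_1d^3k_1$. With $u=|\mathbf u|$ and $v=|\mathbf v|$, condition \eqref{E} becomes
\begin{equation}
\mu_3^2:=u^2-v^2>(\mu_1+\mu_2)^2.
\end{equation}
Let $\rho$ be the density of $(\mathbf u,\mathbf v)$. Since $du_1du_2=2\pi\mu_3d\mu_3$ after the angular integration,
\begin{equation}\label{J2}
\mathcal J=\frac18\int_{\mu_3>\mu_1+\mu_2}d^3\mu\int d^3k_1d^3k_2\,\frac{\mu_1e^{-E_1}}{E_1}\,\frac{\mu_2e^{-E_2}}{E_2}\,2\pi\mu_3\,\rho,\qquad\mathbf v=\mathbf k_2-\mathbf k_1 .
\end{equation}

To find $\rho$, we introduce the normalized Bessel functions
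\begin{equation}\label{phi}
\phi_j(x)=\frac{x^jK_j(x)}{2^{j-1}\Gamma(j)}=\mathbb E\,e^{-x^2/4g_j},
\end{equation}
where $g_j$ is a gamma variable of shape $j$. They satisfy \cite{dlmf}
\begin{equation}\label{ode}
x\phi_j'=2j(\phi_j-\phi_{j+1}),\qquad x(\phi_j''-\phi_j)=(2j-1)\phi_j'.
\end{equation}
The variables $(u_3\pm v_3)/2$ are independent, and each is a difference of two independent copies of $g_N$. Their density $f_N$ has Fourier transform $(1+k^2)^{-N}$. Hence
\begin{equation}
f_N(y)=f_N(0)\phi_{N-1/2}(|y|),\qquad f_N(0)=\frac{\Gamma(N-\frac12)}{2\sqrt\pi\,\Gamma(N)},\qquad f_N''=f_N-f_{N-1}.
\end{equation}
The law of $(\mathbf u,\mathbf v)$ is invariant under separate rotations of the two vectors. Given the lengths, $u_3$ and $v_3$ are thus independent and uniform on $[-u,u]$ and $[-v,v]$. It follows that $4\pi^2uv\rho$ is the mixed second derivative of the density of $(u_3,v_3)$. This is an elementary case of the derivative principle of \cite{cdkw}. For $u>v$, with $y_\pm=(u\pm v)/2$ and $\nu=N-\frac32$, we obtain
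\begin{align}
\rho&=\frac{f_N(y_+)f_{N-1}(y_-)-f_{N-1}(y_+)f_N(y_-)}{32\pi^2uv}\nonumber\\
&=-\frac{\mu_3^{2N-3}}{2^{4N}\pi^3\,\Gamma(N)\Gamma(N-1)}\,\frac1v\frac{d}{dv}\bigl[K_\nu(y_+)K_\nu(y_-)\bigr].
\end{align}
The derivative is taken at fixed $\mu_3$. The second line follows from \eqref{ode}, because $y_+y_-=\mu_3^2/4$ and $dy_\pm/dv=\pm y_\pm/u$.

The inner integral in \eqref{J2} is a convolution, so we take Fourier transforms. Macdonald's formula \cite{dlmf} states that
\begin{equation}
K_\nu(y_+)K_\nu(y_-)=\frac12\int_0^\infty e^{-t/2-(y_+^2+y_-^2)/2t}K_\nu\Bigl(\frac{y_+y_-}t\Bigr)\frac{dt}t .
\end{equation}
Here $y_+^2+y_-^2=v^2+\mu_3^2/2$, so the integrand is Gaussian in $v$. Insert $K_\nu(a)=\int_0^\infty e^{-a\cosh\xi}\cosh\nu\xi\,d\xi$, and integrate over $v$, $t$ and $\xi$ in this order. With $r=\sqrt{1+x^2}$, this gives
\begin{equation}
\int_{-\infty}^\infty K_\nu(y_+)K_\nu(y_-)e^{ixv}dv=\frac{2\pi}rK_{2\nu}(\mu_3r).
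\end{equation}
For an even function $F$, the three-dimensional transform of $-F'(v)/(2\pi v)$ equals the one-dimensional transform of $F$. Therefore
\begin{align}
\int2\pi\mu_3\,\rho\,e^{i\mathbf x\cdot\mathbf v}d^3v&=\tfrac14f_N(0)\,r^{-2N}\,[-r\phi_{2N-2}'(\mu_3r)],\\
\int\frac{\mu_ie^{-E_i}}{E_i}\,e^{i\mathbf x\cdot\mathbf k_i}d^3k_i&=8\pi\,r^{-4}\,[-r\phi_2'(\mu_ir)],
\end{align}
where the second line uses the case $\nu=\frac12$. All these transforms are positive. We insert them in \eqref{J2}, rescale each $\mu_i$ by $r$, and use $\int r^{-2N-8}d^3x=\pi^{3/2}\Gamma(N+\frac52)/\Gamma(N+4)$. This yields
\begin{equation}
\mathcal J=\frac{\Gamma(N-\frac12)\Gamma(N+\frac52)}{8\,\Gamma(N)\Gamma(N+4)}A_{2N-2},\qquad A_j=\int_0^\infty(\phi_2'*\phi_2')\,\phi_j\,dx,
\end{equation}
where $*$ is convolution on the half-line. Comparison with \eqref{J1} gives
\begin{equation}\label{pA}
1-p(2,N)=\frac{N(N+1)(2N+3)}{(N+2)(N+3)(2N-1)}A_{2N-2}.
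\end{equation}

It remains to evaluate $A_j$. Put $\psi=\phi_2*\phi_2$ and $B_j=\int\psi\phi_j$, with all integrals now over $(0,\infty)$. By \eqref{ode}, the Laplace transform of $\phi_2$ obeys $(s^2-1)\hat\phi_2'+5s\hat\phi_2=4$. Multiplying by $2\hat\phi_2$ and inverting, we find
\begin{equation}\label{psi}
x(\psi''-\psi)=8(\psi'-\phi_2).
\end{equation}
The gamma representation \eqref{phi}, with independent variables, also gives
\begin{equation}
\int\phi_2\phi_j'=-\mathbb E\frac{g_2}{g_2+g_j}=-\frac2{j+2},\qquad
\int x\phi_2\phi_j=\mathbb E\frac{2g_2g_j}{g_2+g_j}=\frac{4j}{j+3}.
\end{equation}
Equations \eqref{ode} and \eqref{psi} imply $x(\psi'\phi_j'-\psi\phi_j)'=(2j+7)\psi'\phi_j'-8\phi_2\phi_j'$. Integration gives $(2j+8)\int\psi'\phi_j'=B_j-16/(j+2)$. Since $\phi_2'*\phi_2'=(\psi'-2\phi_2)'$ and $\psi'(0)=1$,
\begin{equation}
A_j=1-\frac4{j+2}-\int\psi'\phi_j'=\frac{2j-B_j}{2j+8}.
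\end{equation}
With \eqref{pA}, this is \eqref{p2N}.

Next, multiply \eqref{psi} by $x\phi_j$ and integrate by parts to get
\begin{equation}
\int\psi\,[10\phi_j+(2j+11)x\phi_j']=-\frac{32j}{j+3}.
\end{equation}
By the first relation in \eqref{ode}, this is the recursion in \eqref{rec}. Finally, extend $\phi_2$ evenly; its Fourier transform is $\frac{3\pi}2(1+k^2)^{-5/2}$. The lines $x=0$, $y=0$ and $x+y=0$ cut the plane into six sectors, and each contributes $B_2$ to $\iint\phi_2(x)\phi_2(y)\phi_2(x+y)\,dx\,dy$. Therefore
\begin{equation}
B_2=\frac1{12\pi}\Bigl(\frac{3\pi}2\Bigr)^3\int_{-\infty}^\infty\frac{dk}{(1+k^2)^{15/2}}=\frac{9\pi^2}{32}\cdot\frac{2048}{3003}=\frac{192\pi^2}{1001}.
\end{equation}
This completes the proof of Theorem~\ref{share}.

\section{Illustration in eight-dimensional phase space}
Let us take the phase space of \cite{np}, with $n_A=n_B=2$, $\Theta^K=\theta\epsilon$, $\mathrm H^K=\eta\epsilon$ and $\theta\eta<1$. Put $a=1-\theta\eta$ and $b=4+(\theta-\eta)^2$. For each party,
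\begin{equation}
\omega_\pm=\frac{\sqrt b\pm(\theta+\eta)}2,\qquad\omega_+\omega_-=a,\qquad\beta_\pm=\frac{a^3\omega_\mp}{64\kappa}.
\end{equation}
From $\mathsf G(2)=1$, $\mathsf G(4)=12$ and $\mathsf G(6)=34560$, we get $\Lambda=300$. Theorems~\ref{product} and \ref{share} then give
\begin{equation}\label{eight}
R_{\rm sep}\sim\Bigl(920+\frac{1920\pi^2}{143}\Bigr)\frac{(64\kappa)^4\,b}{a^{11}(12b+a)^4}\qquad\mbox{as }\frac{a^3\sqrt b}\kappa\to\infty .
\end{equation}
In this limit, about $12.3\%$ of the volume that passes the PPT test is entangled.

Now let $\eta=0$. The case $\theta=0$ follows by exchanging the two parameters. Since $\det\Omega=1$, parts (a) and (b) of Theorem~\ref{product} give
\begin{equation}\label{eta0}
R_{\rm sep}(\theta)\asymp\frac{\kappa^4(4+\theta^2)}{(\kappa+\sqrt{4+\theta^2})^8},\qquad
\lim_{\kappa\to\infty}\frac{R_{\rm sep}(\theta)}{R_{\rm sep}(0)}=1+\frac{\theta^2}4 .
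\end{equation}
The first relation holds for all $\theta$ and $\kappa$, with absolute constants. The ratio of the entangled to the separable volume is $1/R_{\rm sep}-1$, and it behaves as follows.
\begin{itemize}
\item For every fixed $\kappa$, it grows like $\theta^6$ as $\theta\to\infty$, with the coefficient given by \eqref{eight}.
\item Let $0\le\theta_1<\theta_2$. For all sufficiently small $\kappa$, the ratio is larger at $\theta_2$, because $b/(12b+1)^4$ decreases for $b\ge4$. For all sufficiently large $\kappa$, it is smaller at $\theta_2$, by \eqref{eta0}.
\item For large $\kappa$, it is not monotonic. The separable fraction rises from order $\kappa^{-4}$ at $\theta=0$ to order $\kappa^{-2}$ at $\theta=\kappa$, and eventually falls to zero.
\end{itemize}
The induced volume is not monotonic for any $\kappa$. It starts linearly by Theorem~\ref{onset}. But it is bounded by $\V_{\rm q}$, which tends to zero exponentially as $\theta\to\infty$ by \eqref{Iq}. These statements concern the full manifold. They do not contradict the curves of \cite{np}, which refer to a two-dimensional surface and a bounded range of parameters.

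\section{Conclusions}
We have determined how the Fisher-Rao fraction of separable Gaussian states depends on an NC deformation, for any number of modes. The deformation enters through the spectrum of $\Omega$, with one factor for each pair of modes across the partition. The growth of induced entanglement, seen numerically in a toy model, holds on the full manifold for small deformations. The trend of the total entangled fraction depends on the regularization scale, so that scale must be specified in any physical interpretation.

The PPT test cannot replace separability in such estimates. In the limit of strong regularization, it misses a share $7/30-8\pi^2/715$ of the PPT volume for $2+2$ modes. If the number of modes on both sides is then increased equally, it misses almost all of it. This is a Gaussian counterpart of the result of \cite{aubrun}. We have not found closed forms for the constants $L_\X$, or for $p(n_A,n_B)$ when both parties hold three or more modes.

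\end{document}
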